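# Nonperturbative Phonon Echo from Interacting Multi-Level Systems in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cold glass answers two sound pulses with an echo. For multi-level defects, this echo has been calculated to third order in the pulses, with the interaction replaced by a phenomenological noise. Here we derive it from the many-body dynamics, keeping every matrix element of the $1/r^3$ stress interaction. We prove that the signal of a large sample obeys an explicit product formula at all pulse strengths and temperatures. If $\chi$ is the ratio of the coupling $g$ to the disorder width, the error at time $t$ is at most of order $\chi^{1/2}[gt\ln(1/\chi)]^7$ in the thermodynamic limit, although the interaction is not absolutely summable. At leading order in $\chi$, interactions cannot enhance the echo of any transition, and in an isolated system they do not dephase a weak-pulse echo. With relaxation included, the result also justifies the secular approximation behind the theory of spectral diffusion.

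## I. Introduction

The low-temperature anomalies of glasses are usually attributed to tunneling two-level systems [1]. Phonon echoes [2] show that these defects evolve coherently. The defects interact through the elastic field, with a strength falling as $1/r^3$ [3], and the decay of the echo probes this interaction. Echoes do not require exactly two levels. For example, they also occur for anharmonic modes of model glasses [4].

Zhou [5] recently formulated the problem for interacting multi-level systems. The quantum echo was obtained to third order in the pulses and zeroth order in the interaction, and then multiplied by a decay factor derived from an assumed Gaussian noise. Using also semi-classical and mean-field calculations, that work concluded that interactions enhance the echo and that thermal fluctuations dephase it.

For two-level systems, the theory of spectral and instantaneous diffusion [6–9] goes beyond Gaussian noise. It assumes the secular approximation, in which only the diagonal part of the interaction is kept. This step is delicate in three dimensions. The sum of $1/r^3$ diverges logarithmically, and so does the number of resonant partners of a defect [10]. Lieb–Robinson bounds for such interactions deteriorate with the system size [11]. Rigorous averaging results concern the whole evolution operator [12] or short-range interactions [13], and they give no size-independent estimate here.

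In this work, we compute the echo of the full interacting model with an error bound that survives the thermodynamic limit. The result contains all orders in the pulses and in the product of coupling and time. Its decay factor has the product form known from Refs. [6–9]. The new contribution is the proof that the full dipolar dynamics produces this signal, for any number of levels. We know of no earlier proof even for two levels.

Section II defines the model. Section III solves an auxiliary secular dynamics. Section IV gives the theorem for the full dynamics and its consequences. The estimates are proved in the appendices.

## II. Multi-level systems with the full stress interaction

### A. Hamiltonian and pulses

We place $N$ systems with $d$ levels each on a cube of the lattice $\mathbb Z^3$, and set $\hbar=1$. The Hamiltonian of Ref. [5] has the form $H_0+V$, with

$$
H_0=\sum_k\sum_{a=1}^d E_{k,a}|a\rangle\langle a|_k,\qquad
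V=\frac12\sum_{k\ne l}T_k\cdot\Lambda_{kl}T_l . \tag{1}
$$

The elastic self-energy of a site is counted in $H_0$. The six stress components $T_k^\alpha$ are real symmetric matrices, normalized by $\|T_k^\alpha\|\le1$. We write $D_k$ for the diagonal part of $T_k$. For a single site, $D_a=T_{aa}$ and $\omega_{ab}=E_a-E_b$.

The coupling $\Lambda_{kl}=\Lambda(k-l)$ is a real $6\times6$ matrix, with $\Lambda_{kk}=0$ and $\Lambda(-x)=\Lambda(x)^{\mathsf T}$. We require that $\Lambda(x)=\Lambda(\hat x)/|x|^3$ and that its average over directions vanish. On the unit sphere, its entries and their gradients are bounded by $g$. The elastic kernel of Refs. [3,5] has these properties.

The initial state is $\rho^{(0)}\propto e^{-\beta H_0}$, with single-site Boltzmann weights $p_a$. Impulsive strains $I_1$ and $I_2$, applied at times $0$ and $\tau$, act on every site as

$$
U^{(n)}=e^{-iI_n\cdot T},\qquad n=1,2. \tag{2}
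$$

We denote by $\rho^{(1)}$ the state of one site just after the first pulse. The signal is the stress per site,

$$
S(t)=\frac1N\sum_j\langle T_j\rangle_t . \tag{3}
$$

### B. Disorder and relaxation

We also allow real phonons to cause transitions $a\to b$ at rates $w_{ab}$. This adds $\mathcal D=\sum_k\mathcal D_k$ to the Heisenberg generator, where at each site

$$
\mathcal D_kA=\sum_{a\ne b}w_{ab}\Big(|a\rangle\langle b|A|b\rangle\langle a|-\tfrac12\{|a\rangle\langle a|,A\}\Big). \tag{4}
$$

With $w_{aa}=0$, the coherence $|a\rangle\langle b|$ decays at the rate $\gamma_{ab}=\frac12\sum_c(w_{ac}+w_{bc})$. The isolated model of Ref. [5] is the case $w=0$.

We denote averages over all randomness by $\mathbb E$ and make three assumptions.

1. The pairs $(E_k,T_k)$ are independent and identically distributed, and their law is invariant under $T\to-T$. A site may be vacant, with $T=0$.
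2. Given $T$, the levels $E\in\mathbb R^d$ have a density $\varrho$ with $\int|\varrho(E+v\mathbf e_a)-\varrho(E)|\,dE\le|v|/W$ for all $a$ and $v$. Independent levels that are uniform on intervals of width $2W$ are an example.
3. The rates $w_{ab}(E,T)$ are even in $T$. For all $E$ they satisfy $p_aw_{ab}=p_bw_{ba}$, $0\le w_{ab}\le g$ and $|\partial w_{ab}/\partial E_c|\le g/W$.

Assumption 2 implies that $\omega_{ab}$ has a density bounded by $1/W$ whenever $a\neq b$. We define

$$
\chi=g/W,\qquad \ell=\ln(1/\chi),\qquad \Theta=gt\ell,\qquad \sigma=t-\tau. \tag{5}
$$

Throughout, $\chi\le1/3$ and $\tau,\sigma\ge1/g$, so that $\Theta\ge1$. Since $g$ is only an upper bound, shorter delays can be treated by enlarging it. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $d$.

## III. Phonon echo in the secular dynamics

### A. Near and far interactions

Let $R=\lceil1/\chi\rceil$, and divide the cube into rectangular blocks $B$ with sides between $R$ and $2R$. Let $\Pi$ replace a function of the sites by its mean over each block. We split the coupling into far and near parts,

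$$
\Lambda^{\rm f}=\Pi\Lambda\Pi,\qquad \Lambda^{\rm n}=\Lambda-\Lambda^{\rm f}. \tag{6}
$$

If the side of the cube is less than $R$, we set $\Lambda^{\rm f}=0$. Appendix A shows that

$$
\kappa\equiv g+\max_k\sum_l|\Lambda^{\rm n}_{kl}|\lesssim g\ell , \tag{7}
$$

independently of $N$. The secular dynamics is obtained by replacing $V$ with

$$
V_{\rm c}=\frac12\sum_{k\ne l}D_k\cdot\Lambda_{kl}^{\rm n}D_l . \tag{8}
$$

Its generator is the sum of two commuting parts, $i[H_0,\cdot\,]$ and $\mathcal L=\mathcal D+i[V_{\rm c},\cdot\,]$. We call its signal $S_{\rm c}(t)$.

### B. The rephasing signal

Fix a site $j$ and levels $a\ne b$. Put $\Delta=D_{j,a}-D_{j,b}$ and $\varphi_k=\Delta\cdot\Lambda^{\rm n}_{jk}D_k$. For diagonal single-site operators $y_k$, Eqs. (4) and (8) give

$$
e^{s\mathcal L}\Big(|a\rangle\langle b|_j\bigotimes_{k\ne j}y_k\Big)
=e^{-\gamma_{ab}s}|a\rangle\langle b|_j\bigotimes_{k\ne j}e^{s(\mathcal D_k+i\varphi_k)}y_k . \tag{9}
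$$

We evolve $|a\rangle\langle b|_j$ backward from $t$. At the second pulse, we retain the component $|b\rangle\langle a|$ at site $j$ and the diagonal components elsewhere. The discarded terms are bounded in Appendix C.

Since $U^{(2)}$ is a symmetric matrix, the retained component has coefficient $|U^{(2)}_{ab}|^2$. Equation (9) then applies to the first interval with $\varphi_k$ reversed. The trace at site $j$ gives $\rho^{(1)}_{ab}$.

The factor from each other site is an average over a classical jump process $c(s)$:

- The initial level is $c$ with probability $\rho^{(1)}_{cc}$.
- The level jumps at the rates $w$.
- At time $\tau$, it moves from $c$ to $c'$ with probability $|U^{(2)}_{c'c}|^2$.

By the Feynman–Kac formula, this factor is the mean of $\exp(i\Delta\cdot\Lambda^{\rm n}_{jk}Y)$, where

$$
Y=\int_\tau^tD_{c(s)}\,ds-\int_0^\tau D_{c(s)}\,ds . \tag{10}
$$

Changing $T$ to $-T$ complex conjugates the pulses. It therefore preserves the jump process and reverses $Y$, so the disorder average turns the exponential into a cosine. This leads us to define

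$$
K(\Delta)=\prod_{x\in\mathbb Z^3\setminus\{0\}}\mathbb E\cos\big[\Delta\cdot\Lambda(x)Y\big], \tag{11}
$$

$$
S_{\rm e}(t)=\mathbb E\sum_{a\ne b}T_{ab}\,|U^{(2)}_{ab}|^2\rho^{(1)}_{ab}\,
e^{i\omega_{ab}(t-2\tau)-\gamma_{ab}t}\,K(D_a-D_b). \tag{12}
$$

The average in Eq. (11) is over $Y$ at fixed $\Delta$. The product converges because its factors are $1-O(g^2t^2/|x|^6)$. Each average in Eqs. (11) and (12) involves a single $d$-level system. Appendix C proves

$$
\mathbb E|S_{\rm c}(t)-S_{\rm e}(t)|\lesssim\Theta^3(\chi+N^{-1/3}). \tag{13}
$$

## IV. Phonon echo in the full quantum dynamics at finite temperatures

### A. Echo formula and error bound

**Theorem.** *Under the assumptions of Sec. II, there is a constant $C$, depending only on $d$, such that for all $N$, $\beta$, $I_1$ and $I_2$,*

$$
\boxed{\;\mathbb E\,|S(t)-S_{\rm e}(t)|\le C\,[gt\ln(1/\chi)]^7\,\big(\chi^{1/2}+N^{-1/3}\big).\;} \tag{14}
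$$

*The same error also satisfies*

$$
\mathbb E\,|S(t)-S_{\rm e}(t)|\le C\,[gt\ln(N/\chi)]^7\,\big(\chi+N^{-1/3}\big). \tag{15}
$$

*If the initial state is instead the Gibbs state of $H_0+V$, Eq. (14) holds with $(\beta g)^{1/2}$ added inside the last parentheses.*

Appendix D proves $\mathbb E|S-S_{\rm c}|\lesssim\chi^{1/2}\Theta^7$, which gives Eq. (14) when combined with Eq. (13). It also proves the two variants.

The proof separates the two ranges of the interaction. The off-diagonal near couplings oscillate rapidly, except for rare resonant pairs. The far couplings act only through block-averaged stresses, and we show that these remain small in the true state.

The absolute value in Eq. (14) is inside the average, so the formula describes individual samples. After $N\to\infty$, the error tends to zero with $\chi$ whenever $gt\ll\chi^{-1/14}/\ell$. For small enough $\chi$, this window contains arbitrarily many interaction times $1/g$.

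### B. Echo amplitude and dephasing

*Weak pulses.* To leading order, $\rho^{(1)}_{ab}=i(p_a-p_b)I_1\cdot T_{ab}$ and $|U^{(2)}_{ab}|^2=(I_2\cdot T_{ab})^2$. Hence

$$
S_{\rm e}\simeq\mathbb E\sum_{a\ne b}(p_b-p_a)\,T_{ab}(I_1\cdot T_{ab})(I_2\cdot T_{ab})^2\sin[\omega_{ab}(t-2\tau)]\,e^{-\gamma_{ab}t}K . \tag{16}
$$

With $K=1$ and $\gamma=0$, this is the third-order echo of Ref. [5], apart from its numerical prefactor. At any pulse strength, Eq. (C1) gives $|S_{\rm e}|\lesssim\chi gt$ for $|t-2\tau|\ge1/g$. Thus no later echo appears at leading order in $\chi$.

*No enhancement.* The interaction enters Eq. (12) only through $K$, and $|K|\le1$. It cannot increase the contribution of any transition. Assumption 2 excludes exactly equidistant levels, so this statement does not cover the harmonic oscillators also simulated in Ref. [5].

*Refocusing of thermal fields.* Set $t=2\tau$, and let $q$ be the probability that $Y\ne0$. A neighbor that stays in one level has $Y=0$, however it was thermally populated. Therefore

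$$
0\le1-K\lesssim q\sum_{x\neq0}\min\{1,(g\tau)^2|x|^{-6}\}\lesssim q\,g\tau . \tag{17}
$$

In the isolated model only the second pulse changes a level, so $q\lesssim|I_2|^2$. It follows that $K\to1$ as $I_2\to0$, at every temperature. The Hamiltonian (1) thus produces no pulse-independent thermal decay of the kind proposed in Ref. [5] on the time scale $1/g$. Intrinsic thermal dephasing, such as that discussed in Ref. [14], belongs to higher orders in $\chi$.

*Decay laws.* For $q\le1/4$, every factor $F_x$ in Eq. (11) obeys $-\ln F_x=[1+O(q)](1-F_x)$. We replace the lattice sum of $1-\cos[\Delta\cdot\Lambda(x)Y]$ by an integral. For $Y\ne0$, the error per cell is $O(\min\{1,g\tau|x|^{-4}\})$, which sums to $O((g\tau)^{3/4})$. Using $\int_0^\infty r^2[1-\cos(A/r^3)]\,dr=\pi|A|/6$, we find

$$
-\ln K=[1+O(q)]\Big\{\frac\pi6\oint d\hat x\;\mathbb E|\Delta\cdot\Lambda(\hat x)Y|+O\big(q(g\tau)^{3/4}\big)\Big\}. \tag{18}
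$$

Define $\Gamma_{cc'}=\frac\pi6\oint d\hat x\,|\Delta\cdot\Lambda(\hat x)(D_{c'}-D_c)|$. In the isolated model, the first term in braces equals

$$
\tau\,\mathbb E\sum_{c,c'}\rho^{(1)}_{cc}|U^{(2)}_{c'c}|^2\,\Gamma_{cc'}. \tag{19}
$$

This exponential decay is the multi-level form of instantaneous diffusion [6].

Now include relaxation with rates at most $\bar w\ll1/\tau$, and let the pulses tend to zero. A single jump at time $s$ gives $Y=(D_{c'}-D_c)\min(s,2\tau-s)$. The first term in braces becomes

$$
\tau^2\,\mathbb E\sum_{c,c'}p_cw_{cc'}\Gamma_{cc'}+O(g\bar w^2\tau^3). \tag{20}
$$

This is the multi-level form of the $\tau^2$ law of spectral diffusion [6–8]. Neither law requires a noise amplitude or correlation time as an input.

## V. Discussions

We have derived the two-pulse echo of strongly disordered multi-level systems from their full dipolar dynamics. Equation (12) replaces the third-order echo and the assumed noise of Ref. [5] by a single formula with a proven error. For $d=2$, the theorem justifies the secular starting point of spectral-diffusion theory in an infinite sample.

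The result is asymptotic. We have not optimized the powers or computed the constant in Eq. (14), so it is not a numerical error bar for a particular glass. When thermally active neighbors are very rare, the decay can be slower than the time window covered by the bound. The pulses are impulsive, as in Ref. [5], and relaxation by real phonons is taken to be Markovian. Narrow-band pulses and the longer times on which resonant pairs matter remain to be treated.

## Appendix A: Bounds on the dipolar field

We write $\operatorname{av}$ for the average over sites. A block quantity is assigned to every site in its block. In scalar inequalities, $\Lambda$ denotes any one component of the coupling.

We use the Calderón–Zygmund theorem in the following form [15]. Let a kernel on $\mathbb R^3$ be homogeneous of degree $-3$ with zero spherical mean, and let it and its gradient be bounded by $g$ on the unit sphere. Then convolution with its truncation to $|x|>1$ has norm $O(pg)$ on $L^p$, for $2\le p<\infty$.

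Apply this to functions that are constant on lattice cells, and average the output over cells. The resulting matrix differs from $\Lambda_{kl}$ by $O(g(1+|k-l|)^{-4})$, which is summable. Therefore

$$
(\operatorname{av}|\Lambda x|^p)^{1/p}\lesssim pg\,(\operatorname{av}|x|^p)^{1/p}. \tag{A1}
$$

Following Yudovich [16], we choose a logarithmically large exponent, $p=2\ell$. For weights $u\ge0$, Hölder's inequality gives

$$
\begin{aligned}
\operatorname{av}(u|y|)&\le(\max u)^{1/p}(\operatorname{av}u)^{1-1/p}(\operatorname{av}|y|^p)^{1/p}\\
&\lesssim(\operatorname{av}u+\chi\max u)(\operatorname{av}|y|^p)^{1/p}.
\end{aligned} \tag{A2}
$$

For real $x$ with $|x_k|\le1$, take $u=|x|$ and $y=\Lambda^{\mathsf T}\operatorname{sgn}(\Lambda x)$. This yields

$$
\operatorname{av}|\Lambda x|\lesssim g\ell\,(\operatorname{av}|x|+\chi). \tag{A3}
$$

Define the local fields and their size in a given state by

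$$
h_m^{\alpha\alpha'}=\sum_l\Lambda_{ml}^{\alpha\alpha'}T_l^{\alpha'},\qquad
\eta_m=g+\sum_{\alpha\alpha'}\big\langle(h_m^{\alpha\alpha'})^2\big\rangle^{1/2}.
$$

For fixed $\alpha'$, the operators $T_l^{\alpha'}$ commute, so Eq. (A1) applies to their joint eigenvalues. Jensen's inequality then gives $(\operatorname{av}\eta^p)^{1/p}\lesssim pg$. Consequently, in every state,

$$
\operatorname{av}(u\eta)\lesssim g\ell\,(\operatorname{av}u+\chi\max u). \tag{A4}
$$

The same holds with each $T_l$ in the interaction picture.

Finally, each row of $\Pi$ has Euclidean norm at most $R^{-3/2}$. Equation (A1) with $p=2$ therefore gives

$$
|\Lambda^{\rm f}_{kl}|\lesssim g\chi^3,\qquad \sum_l|\Lambda^{\rm f}_{kl}|^2\lesssim g^2\chi^3. \tag{A5}
$$

Sites with $|k-l|\le20R$ contribute $O(g\ln R)$ to $\sum_l|\Lambda^{\rm n}_{kl}|$. At larger distances, the gradient bound gives $|\Lambda^{\rm n}_{kl}|\lesssim gR/|k-l|^4$, which sums to $O(g)$. This proves Eq. (7).

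## Appendix B: Sensitivity of observables in the secular dynamics

Let $\nabla_kA=A-1_k\otimes\operatorname{Tr}_k(\rho^{(0)}_kA)$, and define

$$
M_1(A)=N\max_k\|\nabla_kA\|,\qquad M_2(A)=N\max_k\sum_m\|\nabla_k\nabla_mA\|.
$$

Since $\nabla_k^2=\nabla_k$, we have $M_1\le M_2$. The first quantity is a rescaled quantum Lipschitz constant [17]. Estimates of this kind originate in the theory of interacting particle systems [18].

A map acting at site $k$ that annihilates the identity depends on $A$ only through $\nabla_kA$. Similarly, if $X$ acts on sites $k,l$, then

$$
\|[X,A]\|\lesssim\|X\|\,(\|\nabla_kA\|+\|\nabla_lA\|).
$$

If $\mathcal U$ is conjugation by a product of single-site unitaries, then $\nabla_k\nabla_m\mathcal U=\nabla_k\nabla_m\mathcal U\nabla_k\nabla_m$. Pulses and free rotations therefore increase $M_1$ and $M_2$ by bounded factors.

We now prove

$$
M_n(e^{s\mathcal L}A)\lesssim(1+\kappa s)^nM_n(A)\quad(n=1,2),\qquad
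M_1(\mathcal LA)\lesssim\kappa M_2(A). \tag{B1}
$$

Let $Q_k$ retain the part of an operator that is off-diagonal at site $k$. It commutes with $\mathcal L$ and with all $\nabla_l$, and $Q_k=Q_k\nabla_k$. Put $A_s=e^{s\mathcal L}A$. The evolution is a contraction, so $\|Q_kA_s\|\le\|Q_kA\|$.

The pair terms $\mathcal V_{kl}=i[D_k\cdot\Lambda^{\rm n}_{kl}D_l,\cdot\,]$ satisfy

$$
\|\mathcal V_{kl}A\|\lesssim|\Lambda^{\rm n}_{kl}|\,(\|Q_kA\|+\|Q_lA\|),
$$

because $[D_k,A]=[D_k,Q_kA]$. The pair terms containing $k$ are the only parts of $\mathcal L$ that fail to commute with $\nabla_k$. Indeed, $\mathcal D_k$ commutes with $\nabla_k$ because the thermal state is stationary. Duhamel's formula now gives

$$
\|\nabla_kA_s\|\lesssim\|\nabla_kA\|+s\sum_l|\Lambda^{\rm n}_{kl}|\,(\|Q_kA\|+\|Q_lA\|). \tag{B2}
$$

This proves the case $n=1$.

Next apply Eq. (B2) to $Q_mA$. The matrix $b_{km}=\sup_{u\le s}\|\nabla_kQ_mA_u\|$ then has row and column sums $\lesssim(1+\kappa s)M_2(A)/N$. For $k\ne m$ and $u\le s$,

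$$
\|[\nabla_k\nabla_m,\mathcal L]A_u\|\lesssim
\sum_l|\Lambda^{\rm n}_{kl}|(b_{mk}+b_{ml})+\sum_l|\Lambda^{\rm n}_{ml}|(b_{km}+b_{kl})
+|\Lambda^{\rm n}_{km}|\frac{M_1(A)}N .
$$

The sum over $m$ is $\lesssim\kappa(1+\kappa s)M_2(A)/N$. A second use of Duhamel's formula proves the case $n=2$.

The last bound in Eq. (B1) follows from $\nabla_k\mathcal L=\mathcal L\nabla_k+[\nabla_k,\mathcal L]$ and $\|\mathcal LA\|\lesssim\kappa\sum_m\|\nabla_mA\|$.

## Appendix C: Disorder average of the secular echo

**1. Averaging a phase.** Suppose that $\Phi$ depends on the levels $E$ of one site only through its weights $p$ and rates $w$. Suppose also that $|\Phi|\le A$ and $|\delta\Phi|\lesssim A(|\delta p|+t|\delta w|)$, with $A$ nonrandom. If the vector $v$ has a component with $|v_c|\ge1/g$, then

$$
|\mathbb E\,e^{iv\cdot E}\Phi|\lesssim A\chi gt. \tag{C1}
$$

To prove this, shift $E_c$ by $\pi/v_c$, which reverses the sign of the exponential. Twice the average is then bounded by the changes in the density and in $\Phi$. The density changes by at most $\pi\chi$ in $L^1$, and $t|\delta w|\lesssim\chi gt$. For the weights,

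$$
|\partial p_a/\partial E_c|\le\beta\sum_{b\ne c}p_bp_c\le\beta\sum_{b\ne c}e^{-\beta|\omega_{bc}|}.
$$

The mean of the last expression is at most $2d/W$ at every point of the shift. Thus $\mathbb E|\delta p|\lesssim\chi$, uniformly in $\beta$, and Eq. (C1) follows.

**2. Coherences of the neighbors.** Evolving a coherence at $j$ back to $\tau^+$ produces at site $k$ the operator

$$
y_k=1+\int_0^\sigma e^{u(\mathcal D_k+i\varphi_k)}\,i\varphi_k\,du,\qquad\|y_k\|\le1.
$$

Under the pulse, only $y_k-1$ acquires off-diagonal elements. In the first interval they gain phases $e^{i\omega_{cc'}\tau}$. We delete them one site at a time.

All other factors have norm at most one, and $\|\delta e^{\tau\mathcal L}\|\lesssim t|\delta w|$ by Duhamel's formula. Hence Eq. (C1) applies at site $k$ with $A\lesssim t|\Lambda^{\rm n}_{jk}|$. By Eq. (7), the total error is $O(\chi\Theta^2)$.

**3. Other components at the emitting site.** The second pulse maps $|a\rangle\langle b|_j$ to a sum of operators $|c\rangle\langle c'|_j$. The total phase is $e^{iv\cdot E}$, with

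$$
v=\sigma(\mathbf e_a-\mathbf e_b)+\tau(\mathbf e_c-\mathbf e_{c'}).
$$

Except in two cases, some component has modulus at least $\min(\sigma,\tau)$, and Eq. (C1) applies. The first exception is $a=b$, $c=c'$. These terms sum to $\mathbb E D_{c(t)}$, which vanishes by the symmetry $T\to-T$. The second is $a\ne b$, $(c,c')=(b,a)$, which is the term retained in Sec. III B.

**4. The infinite product.** Independence of the sites now gives Eq. (12), averaged over $j$, with $K$ replaced by $\prod_{k\ne j}\mathbb E\cos(\Delta\cdot\Lambda^{\rm n}_{jk}Y)$.

By $|\cos y-\cos y'|\le|y-y'||y+y'|/2$, Cauchy–Schwarz and Eq. (A5), replacing $\Lambda^{\rm n}$ by $\Lambda$ costs $O(g^2t^2\chi^{3/2})$. Adding the factors outside the cube costs $O(g^2t^2r_j^{-3})$, where $r_j$ is the distance from $j$ to the nearest outside site. Averaging over $j$ gives

$$
|\mathbb ES_{\rm c}-S_{\rm e}|\lesssim\Theta^2(\chi+N^{-1/3}).
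$$

**5. Sample fluctuations.** Change the disorder at a single site $k$. In the expression for $S_{\rm c}$, replace the initial state, the successive evolution maps and the observable one at a time, in that order.

Each changed map acts on an operator with $M_1\lesssim\Theta^2$, by Eq. (B1). A single-site replacement therefore costs $O(\Theta^2/N)$. Replacing $e^{s\mathcal L}$ costs $O(\kappa t\Theta^2/N)$, by Duhamel's formula. So $S_{\rm c}$ changes by $O(\Theta^3/N)$.

The Efron–Stein inequality [19] bounds the variance of a function of independent variables by half the sum of the mean squared changes under resampling each variable. It gives $\operatorname{Var}S_{\rm c}\lesssim\Theta^6/N$, which completes the proof of Eq. (13).

## Appendix D: Comparison with the full dynamics

We work in the interaction picture of $H_0$ and put $\varepsilon=\chi^{1/2}$. The bracket $\langle\cdot\rangle_s$ refers to the true state. Time integrals run over a subinterval of $[0,t]$ with no pulse in its interior. There,

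$$
\frac{d}{ds}\langle A(s)\rangle_s=\langle\dot A+\mathcal LA\rangle_s+i\langle[V(s)-V_{\rm c},A]\rangle_s . \tag{D1}
$$

We write $V=V^{\rm n}+V^{\rm f}$ according to Eq. (6), including the terms $k=l$ in both parts. The Leibniz rule and the symmetry of $\Lambda$ give

$$
[V,A]=\frac12\sum_{m,\alpha,\alpha'}\big\{h_m^{\alpha\alpha'},[T_m^\alpha,A]\big\}. \tag{D2}
$$

The same identity holds for $V^{\rm f}$, with $h$ replaced by the block-constant field $f^{\alpha\alpha'}=\Pi\Lambda^{\alpha\alpha'}\Pi T^{\alpha'}$. From Eq. (D2) and Cauchy–Schwarz,

$$
\Big|\frac d{ds}\langle A\rangle_s\Big|\lesssim\|\dot A\|+\sum_m\eta_m(s)\|\nabla_mA\|. \tag{D3}
$$

We will also use

$$
\Big|\int e^{i\Omega s}z(s)\,ds\Big|\lesssim r(\Omega)\Big(t\sup|z|+\frac1g\int|\dot z|\,ds\Big),\qquad r(\Omega)=\frac g{g+|\Omega|}. \tag{D4}
$$

For $|\Omega|\le g$ this is immediate. Otherwise it follows by integrating by parts and using $gt\ge1$. Every frequency $\Omega$ below is a transition frequency of one site plus an independent variable. Its density is thus at most $1/W$, and

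$$
\mathbb E\,r(\Omega)\lesssim\chi\ell. \tag{D5}
$$

**1. Near interactions.** Let $A(s)$ satisfy

$$
M_1(A)\le A_1,\qquad M_2(A)\le A_2,\qquad M_1(\dot A)\lesssim g\ell A_2, \tag{D6}
$$

with nonrandom $A_1$ and $A_2$. We claim that

$$
\mathbb E\Big|\int\langle[V^{\rm n}-V_{\rm c},A]\rangle_s\,ds\Big|\lesssim\chi\Theta^3A_2 . \tag{D7}
$$

The terms $k=l$ contribute $O(gt\chi^3A_2)$, by Eq. (A5). The rest of $V^{\rm n}(s)-V_{\rm c}$ has the form $\sum_\xi J_\xi e^{i\Omega_\xi s}X_\xi$. Each pair $k,l$ supplies at most $d^4$ terms, with $J_\xi=|\Lambda^{\rm n}_{kl}|$ and $\|X_\xi\|\lesssim1$. Each $X_\xi$ changes the level of at least one of the two sites.

Apply Eq. (D4) to $z_\xi=\langle[X_\xi,A]\rangle_s$. We have $|z_\xi|\lesssim A_2/N$, and Eq. (D3) gives

$$
|\dot z_\xi|\lesssim\frac{A_2}N\Big(g\ell+\sum_mc_{\xi m}\eta_m\Big),
$$

where

$$
c_{\xi m}=\delta_{mk}+\delta_{ml}+\frac N{A_2}\big(\|\nabla_k\nabla_mA\|+\|\nabla_l\nabla_mA\|\big).
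$$

These coefficients satisfy $\sum_mc_{\xi m}\lesssim1$ and $\sum_\xi J_\xi c_{\xi m}\lesssim\kappa$.

Put $u_m=\sum_\xi J_\xi r(\Omega_\xi)c_{\xi m}$ and $\bar r=N^{-1}\sum_\xi J_\xi r(\Omega_\xi)$. Then $\max u\lesssim\kappa$ and $\operatorname{av}u\lesssim\bar r$. By Eq. (A4), the integral in Eq. (D7) is $O(A_2t\ell(\bar r+\chi\kappa))$ in every sample. Equation (D5) gives $\mathbb E\bar r\lesssim\kappa\chi\ell$, and the claim follows from Eq. (7).

**2. Block averages of coherences.** Consider

$$
C_B(s)=\frac1{|B|}\sum_{l\in B}\sum_{a\ne b}c_l^{ab}(s)\,e^{i\omega_{l,ab}s}|a\rangle\langle b|_l ,
$$

where $|c|\lesssim1$ and $|\dot c|\lesssim g$. The coefficients may depend on the disorder.

Expand $\int\operatorname{av}\langle C_B^\dagger C_B\rangle_s\,ds$ over pairs $l,l'$. The terms $l=l'$ contribute $O(t\chi^3)$. For the others, Eq. (D4) applies with $|z|\lesssim1$ and $|\dot z|\lesssim\eta_l+\eta_{l'}$. Their total is

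$$
\lesssim t\operatorname{av}u+\frac1g\int\operatorname{av}(u\eta)\,ds,\qquad
u_l=\frac1{|B|}\sum_{l'\in B\setminus\{l\}}\;\sum_{a\ne b,\,c\ne c'}r(\omega_{l',cc'}-\omega_{l,ab}).
$$

Here $u_l\lesssim1$ and $\mathbb Eu_l\lesssim\chi\ell$. By Eq. (A4), the mean of this expression is $O(t\chi\ell^2)$. Cauchy–Schwarz then gives

$$
g\,\mathbb E\int\big(\operatorname{av}\langle C_B^\dagger C_B\rangle_s\big)^{1/2}ds\lesssim\varepsilon\Theta. \tag{D8}
$$

**3. Far interactions.** In the version of Eq. (D2) for $V^{\rm f}$, split $f$ into the fields produced by $T-D$ and by $D$. For the first field, use Cauchy–Schwarz, Eq. (A1) with $p=2$, and Eq. (D8). Its contribution to the time integral of $\langle[V^{\rm f},A]\rangle_s$ has mean modulus $O(A_1\varepsilon\Theta)$.

For the second field we need a bound that is linear in $\langle|f|\rangle$. For Hermitian $f$, any $X$ and any $\nu>0$,

$$
|\langle fX\rangle|\le\big(2\|X\|+\|[f,X]\|/\nu\big)\big(\nu+\langle|f|\rangle\big). \tag{D9}
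$$

To prove this, introduce the normal operator

$$
Z=(\nu-if)^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-v(\nu-if)}\big)v^{-3/2}\,dv .
$$

It satisfies $Z^\dagger Z\le\nu+|f|$. The integral representation gives $\|[Z,X]\|\le\|[f,X]\|/(2\sqrt\nu)$. Equation (D9) now follows by applying Cauchy–Schwarz to

$$
-ifX=ZXZ+Z[Z,X]-\nu X.
$$

The same bound holds for $\langle Xf\rangle$, by taking adjoints.

Choose $X=[T_k^\alpha,A]$ and $\nu=g\chi$. Then $\|X\|\lesssim A_1/N$, and Eq. (A5) gives $\|[f_k,X]\|\lesssim g\chi^3A_2/N$. Define

$$
\mu(s)=\sum_\alpha\operatorname{av}\big\langle|\Pi D^\alpha|\big\rangle_s\lesssim1 .
$$

For the field produced by $D$, Eq. (A3) gives $\operatorname{av}\langle|f|\rangle\lesssim g\ell(\mu+\chi)$. Adding the near and far contributions, we obtain

$$
\mathbb E\Big|\int\langle[V-V_{\rm c},A]\rangle_s\,ds\Big|
\lesssim\chi\Theta^3A_2+\Theta A_1\Big(\varepsilon+\sup_s\mathbb E\mu(s)\Big). \tag{D10}
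$$

The supremum is over the interval of integration.

**4. Block averages of populations.** It remains to bound $\mu$. Fix a time $s'$, and let $s_0\in\{0,\tau\}$ be the time of the last pulse before it. For one stress component $\alpha$, define

$$
x_l(s)=e^{(s'-s)\mathcal D_l}D_l^\alpha,\qquad
G(s)=\operatorname{av}F(\bar x_B(s)),\qquad F(x)=\sqrt{\varepsilon^2+x^2},
$$

where $\bar x_B$ is the block mean of $x_l$. Then $\mu(s')\le\sum_\alpha\langle G(s')\rangle_{s'}$. Since $|F'|\le1$ and $|F''|\le1/\varepsilon$, the operator $G$ satisfies Eq. (D6) with $A_1$ of order $1$ and $A_2$ of order $1/\varepsilon$.

The operator $G$ is diagonal, so it commutes with $V_{\rm c}$. A change of one level shifts $\bar x_B$ by at most $2/|B|$. Taylor's theorem therefore gives

$$
\|\dot G+\mathcal LG\|\lesssim\frac{g\chi^3}{\varepsilon},\qquad
\sum_{l\in B}[T_l^{\alpha'}(s),F(\bar x_B)]=F'(\bar x_B)\,C_B+O\Big(\frac{\chi^3}{\varepsilon}\Big). \tag{D11}
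$$

Here $C_B$ has the form of step 2, with $c_l^{ab}=T^{\alpha'}_{l,ab}(x_{l,bb}-x_{l,aa})$.

The sum of commutators in Eq. (D11) is anti-Hermitian. The far field is constant on each block, and $\operatorname{av}\langle f^2\rangle\lesssim g^2$ by Eq. (A1). Equation (D2) for $V^{\rm f}$ thus gives

$$
|\langle[V^{\rm f},G]\rangle|\lesssim g\sum_{\alpha'}\big(\operatorname{av}\langle C_B^\dagger C_B\rangle\big)^{1/2}+g\chi^3/\varepsilon .
$$

This bound does not contain $\mu$, which allows the argument to close. Integrating Eq. (D1) and using Eqs. (D7) and (D8), we find

$$
\mathbb E\mu(s')\lesssim\varepsilon\Theta^3+\sum_\alpha\mathbb E\langle G(s_0)\rangle_{s_0^+}. \tag{D12}
$$

To estimate the last term, we use $F(\bar x_B)\le\varepsilon+|\bar x_B|$.

For $s_0=0$ the state is a product. The variables $\langle x_l\rangle$ are independent and odd in $T_l$, so $\mathbb E\langle\bar x_B^2\rangle\le\chi^3$. Therefore

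$$
\mathbb E\mu(s')\lesssim\varepsilon\Theta^3,\qquad 0<s'<\tau. \tag{D13}
$$

For $s_0=\tau$, pass $G(\tau)$ backward through the second pulse and continue to time $0$ with $\dot A=-\mathcal LA$. By Eq. (B1), we may take $A_1$ of order $\Theta$ and $A_2$ of order $\Theta^2/\varepsilon$. Equations (D1), (D10) and (D13) show that the true and secular expectations of $G(\tau)$ differ in the mean by $O(\varepsilon\Theta^5)$.

Now consider the secular expectation of $x_lx_{l'}$ at $\tau^+$, with $l\ne l'$. The off-diagonal terms generated by the pulse average to $O(\chi gt)$, by Eq. (C1). The diagonal term factorizes and has mean zero by symmetry. The secular mean of $\bar x_B^2$ is thus $O(\chi gt)$, and that of $G(\tau)$ is $O(\varepsilon\Theta^{1/2})$. Hence

$$
\mathbb E\mu(s')\lesssim\varepsilon\Theta^5,\qquad\tau<s'\le t. \tag{D14}
$$

**5. Completion of the proof.** Evolve $N^{-1}\sum_jT_j^\alpha(t)$ backward with the secular dynamics and the pulses. By Eq. (D1), $S^\alpha-S^\alpha_{\rm c}$ is the integral of $i\langle[V-V_{\rm c},A]\rangle_s$ over the two intervals.

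By Eq. (B1), $(A_1,A_2)$ is of order $(\Theta,\Theta^2)$ on the second interval and $(\Theta^2,\Theta^4)$ on the first. Equations (D10), (D13) and (D14) give

$$
\mathbb E|S-S_{\rm c}|\lesssim(\chi\Theta^5+\varepsilon\Theta^7)+(\chi\Theta^7+\varepsilon\Theta^6)\lesssim\chi^{1/2}\Theta^7 .
$$

Together with Eq. (13), this proves Eq. (14).

For Eq. (15), take $\Lambda^{\rm f}=0$. Then $\kappa\lesssim g\ln(N/\chi)$. Appendices B and C and step 1 hold with $\ln(N/\chi)$ in place of $\ell$ in all upper bounds. Steps 2–4 are not needed, so the terms containing $\varepsilon$ are absent.

Finally, let the initial state be the Gibbs state $\rho$ of $H_0+V$. We use the quantum Marton inequality [17]. For a product state $\rho^{(0)}$ and Hermitian $A$, it gives

$$
|\operatorname{Tr}(\rho-\rho^{(0)})A|\le M_1(A)\sqrt{2\mathcal S(\rho\|\rho^{(0)})/N},
$$

where $\mathcal S$ is the relative entropy. Here $\mathcal S\le2\beta\|V\|\lesssim\beta gN$, since $|\langle V\rangle|\le\sum_m\eta_m\lesssim gN$ in every state.

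Steps 1–3 and Eq. (D12) hold for any initial state. The initial state enters Eqs. (D13), (D14) and step 5 only through observables with $M_1\lesssim1$, $\Theta$ and $\Theta^2$, respectively. These three bounds therefore hold with $\varepsilon+(\beta g)^{1/2}$ in place of $\varepsilon$. This completes the proof of the theorem. ∎

## References

[1] P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).

[2] J. E. Graebner and B. Golding, Phys. Rev. B **19**, 964 (1979).

[3] J. Joffrin and A. Levelut, J. Phys. France **36**, 811 (1975).

[4] J. C. Burton and S. R. Nagel, Phys. Rev. E **93**, 032905 (2016).

[5] D. Zhou, *Phonon Echo from Multi-Level Systems and Many-Body Interactions in Low-Temperature Glasses*, arXiv:2602.14435 (2026).

[6] J. R. Klauder and P. W. Anderson, Phys. Rev. **125**, 912 (1962).

[7] P. Hu and S. R. Hartmann, Phys. Rev. B **9**, 1 (1974).

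[8] J. L. Black and B. I. Halperin, Phys. Rev. B **16**, 2879 (1977).

[9] B. D. Laikhtman, Phys. Rev. B **31**, 490 (1985).

[10] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[11] D.-M. Storch, M. van den Worm, and M. Kastner, arXiv:1502.05891; A. Y. Guo, M. C. Tran, A. M. Childs, A. V. Gorshkov, and Z.-X. Gong, arXiv:1906.02662.

[12] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, arXiv:2603.26606 (2026).

[13] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, arXiv:1509.05386; B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.

[14] A. L. Burin, Yu. Kagan, L. A. Maksimov, and I. Ya. Polishchuk, Phys. Rev. Lett. **80**, 2945 (1998).

[15] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. II, Secs. 4.2 and 6.2.

[16] V. I. Yudovich, USSR Comput. Math. Math. Phys. **3**, 1407 (1963).

[17] G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, *The Quantum Wasserstein Distance of Order 1*, arXiv:2009.04469.

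[18] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. I.

[19] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).
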